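# Iterated sequences and the tropical Grassmannian: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Bossinger's theorems relating iterated birational sequences to the tropical Grassmannian. For Gr(2,n) the main step is to divide an invariant by a power of one bracket and then set two vectors equal. For Gr(k,n) we also prove that the associated cone is maximal. An example in Gr(3,7) shows that the equivalence of degenerations announced for general k needs a hypothesis.

## 1. Statement and previous work

### Sequences

Let $d=k(n-k)$. Let $I\subset R=\mathbb C[p_J: J\subset[n],\,|J|=k]$ be the Plücker ideal, and put $A=R/I$. For a positive root $\beta=\varepsilon_i-\varepsilon_j$, $i<j$, let $f_\beta$ be the matrix unit $E_{ji}$ and put $\operatorname{ht}\beta=j-i$.

Given positive roots $S=(\beta_1,\dots,\beta_d)$, take the first $k$ columns of
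$$g=(1+y_1f_{\beta_1})\cdots(1+y_df_{\beta_d}).$$
Call the rows of this $n\times k$ matrix $r_1,\dots,r_n$. The sequence $S$ is *birational* [FFL] if the map $\mathbb C^d\to\mathrm{Gr}(k,n)$ sending $y$ to the column span is birational.

An *iterated sequence* [B1] starts from any birational sequence for $\mathrm{Gr}(k,k+1)$. Then, for $m=k+2,\dots,n$, one chooses a list $L_m=(i_1,\dots,i_k)$ of distinct elements of $[m-1]$ and prepends $(\varepsilon_{i_1}-\varepsilon_m,\dots,\varepsilon_{i_k}-\varepsilon_m)$. We check in §2 that the result is birational. Hence
$$p_J\longmapsto P_J:=t\det(r_j)_{j\in J}$$
embeds $A$ in $\mathbb C[t,y]$, with $t$ recording the degree.

### The valuation

Put $\Psi(\alpha)=\sum_l\alpha_l\operatorname{ht}\beta_l$. Write $\alpha\prec\alpha'$ if $\Psi(\alpha)<\Psi(\alpha')$, or if these are equal and $\alpha$ is lexicographically larger. For $0\ne f\in A_s$, let $\operatorname{lt}(f)=c\,t^sy^{v(f)}$ be the term of $f$ with $\prec$-least exponent. Then $v$ is the valuation of $S$.

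Its associated graded algebra $G=\operatorname{gr}_SA$, formed degree by degree, is the span of all the $\operatorname{lt}(f)$. If $G$ is finitely generated, then $S$ induces a toric degeneration with special fibre $X_S=\operatorname{Proj}G$ [An]. Let $M$ be the matrix with columns $v(P_J)$.

### Cones

Give each $p_J$ a weight $w_J$ in an ordered abelian group. The initial form $\operatorname{in}_wF$ is the sum of the terms of $F$ of least weight. The initial forms of elements of $I$ generate the ideal $\operatorname{in}_wI$. The weights $v(P_J)\in(\mathbb Z^d,\prec)$ give $\operatorname{in}_MI$.

The tropical Grassmannian is the set of real $w$ for which $\operatorname{in}_wI$ contains no monomial. It is a pure fan of dimension $d+1$, in which two points lie in the relative interior $C^\circ$ of the same cone exactly when their initial ideals agree [MS, Chapters 2–3]. A cone $C$ gives a degeneration with special fibre $Y_C=\operatorname{Proj}(R/\operatorname{in}_CI)$. Two toric degenerations are *equivalent* if their special fibres are isomorphic.

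For $k=2$, the maximal cones are indexed by the trivalent trees $T$ with leaves $1,\dots,n$ [SS, Theorem 3.4]. The relative interior of $C_T$ consists of the vectors
$$w_{ab}=-(\text{length of the path from }a\text{ to }b),$$
where internal edges have positive lengths and leaf edges have arbitrary real lengths.

Write $L_m=(i_m,j_m)$. The tree $T_S$ is built from the tripod with leaves $1,2,3$: for $m=4,\dots,n$, subdivide the edge at leaf $i_m$ and attach leaf $m$ to the new vertex. Put $C_S=C_{T_S}$.

**Theorem.** *Let $S$ be an iterated sequence for $\mathrm{Gr}(k,n)$.*

*(a) There is a maximal cone $C$ of the tropical Grassmannian with $\operatorname{in}_CI=\operatorname{in}_MI$.*

*(b) If $Y_C$ is integral, as it must be for $C$ to give a toric degeneration, then $S$ and $C$ induce equivalent toric degenerations. If $\operatorname{in}_CI$ is prime, then $\operatorname{gr}_SA\cong R/\operatorname{in}_CI$.*

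*(c) If $k=2$, then $C=C_S$, the ideal $\operatorname{in}_CI$ is prime, and $\operatorname{gr}_SA\cong R/\operatorname{in}_{C_S}I$.*

*(d) If $k=2$, then for every maximal cone $C'$ there is an iterated sequence $S'$ with $\operatorname{gr}_{S'}A\cong R/\operatorname{in}_{C'}I$.*

All these ring isomorphisms preserve degree.

### Previous work

Part (a) without maximality is Theorem 1 of Bossinger [B1], and parts (c) and (d) are her Theorem 2. Hers is the only proof I know. It uses:

- a representation-theoretic formula for $v$ from [FFL];
- the results of [B2] on full-rank valuations;
- the theorems of Speyer and Sturmfels that $\operatorname{in}_{C_T}I$ is prime and is generated by the initial forms of the Plücker relations;
- an inductive case analysis of those relations.

Torres Henestroza [TH] treats $k=3$. He obtains rule (2) below in that case, and shows by computer that all iterated sequences for Gr(3,6) give toric initial ideals. Valuations attached to trees are constructed by other methods in [CHW] and [MY].

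### What is new

The proof below uses none of the four ingredients above. It computes $\operatorname{gr}_SA$ directly and needs no Plücker relation. Primality of the tree ideals comes out as a consequence. Beyond the background just recalled, the only theorem quoted in the proof is the first fundamental theorem for $SL_2$. The proof covers every starting sequence, and it establishes the maximality of $C$ for all $k$.

The introduction of [B1] summarizes its Theorem 1 more strongly. It says that, for every $k$, the toric degeneration induced by $S$ is equivalent to that of some maximal cone. **Read without a hypothesis such as the one in (b), that sentence is false.** Section 5 gives a counterexample, which is not needed for the proof of the Theorem.

## 2. The rows

Left multiplication by $1+yE_{mi}$ adds $y$ times row $i$ to row $m$. Write $y_{m,1},\dots,y_{m,k}$ for the variables introduced at step $m$. Row $m$ is zero before that step, so
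$$r_m=y_{m,1}r_{i_1}+\dots+y_{m,k}r_{i_k}.\tag{1}$$
The rows $r_1,\dots,r_{m-1}$ involve only variables from earlier steps.

Birationality follows by induction. A general $k$-plane in $\mathbb C^m$ projects isomorphically onto a general $k$-plane in $\mathbb C^{m-1}$. The projection determines the earlier variables and hence $r_1,\dots,r_{m-1}$. The plane then determines $r_m$, which has unique coordinates in the basis $r_{i_1},\dots,r_{i_k}$. In particular every $P_J$ is nonzero. Put $q_J=\operatorname{lt}(P_J)$.

Give $t$ the multidegree $\varepsilon_1+\dots+\varepsilon_k$ and $y_l$ the multidegree $-\beta_l$. The entry $g_{ab}$ has multidegree $\varepsilon_a-\varepsilon_b$, so $P_J$ has multidegree $\varepsilon_J=\sum_{j\in J}\varepsilon_j$. The multidegree of $t^sy^\alpha$ determines both $s$ and $\Psi(\alpha)$. Thus *for multihomogeneous $f$, the term $\operatorname{lt}(f)$ is simply the lexicographically largest one.*

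In this order $y_{m,1}>\dots>y_{m,k}$, and these exceed all variables from earlier steps. So if $m=\max J\ge k+2$, expanding $P_J$ by (1) gives
$$q_J=\pm\,y_{m,l}\;q_{(J\setminus m)\cup i_l},\qquad\text{where $l$ is least with } i_l\notin J.\tag{2}$$

**Lemma 1.** *The $P_J$ with $J\subset[k+1]$ are single terms with linearly independent exponent vectors. The exponent vectors $(1,v(P_J))$ of all the $q_J$ span $\mathbb R^{d+1}$.*

*Proof.* The $k+1$ vectors $\varepsilon_J$ with $J\subset[k+1]$ are linearly independent. They lie in the span of the multidegrees of $t$ and the $k$ starting variables, so these $k+1$ multidegrees are independent too. A multihomogeneous polynomial in these variables is therefore a single term, and the first claim follows.

The exponent vectors of these $k+1$ terms span the coordinate directions of $t$ and the starting variables. The remaining directions come from (2), which gives $q_{(L_m\setminus i_l)\cup m}=\pm y_{m,l}\,q_{L_m}$. ∎

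## 3. Proof of (a) and (b)

Let $B=\mathbb C[q_J]\subset G$, and let $K$ be the kernel of the map $R\to B$, $p_J\mapsto q_J$. The ideal $K$ is prime and contains no monomial. By Lemma 1, $\dim B=d+1$.

We use one fact of linear algebra: a finite-dimensional space of polynomials has the same dimension as the span of its initial forms. Consequently $G$ and every $R/\operatorname{in}_wI$ have the Hilbert function of $A$. The next lemma is the standard comparison from SAGBI theory; compare [St1, Chapter 11].

**Lemma 2.** *Give $t,y_1,\dots,y_d$ weights in an ordered abelian group. Suppose that each $q_J$ is the unique term of least weight in $P_J$, and call its weight $w_J$. Then $\operatorname{in}_wI\subset K$, and for each degree $s$,*
$$(\operatorname{in}_wI)_s=K_s\iff B_s=G_s.$$
*In particular this holds for $w=M$.*

*Proof.* Let $0\ne F\in I$, and let $\gamma$ be the weight of $\operatorname{in}_wF$. The part of weight $\gamma$ in the identity $F(P)=0$ reads $(\operatorname{in}_wF)(q)=0$. Hence $\operatorname{in}_wI\subset K$, and we have maps
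$$(R/\operatorname{in}_wI)_s\twoheadrightarrow B_s\hookrightarrow G_s .$$
Both ends have dimension $\dim A_s$, so one map is bijective exactly when the other is.

To obtain $w=M$, give $t$ weight $0$ and give $y_l$ the $l$-th unit vector of $(\mathbb Z^d,\prec)$. ∎

**Proof of (a).** Choose finitely many homogeneous $F_i\in I$ such that the $\operatorname{in}_MF_i$ generate $\operatorname{in}_MI$. Let $E\subset\mathbb Z^d$ be the finite set of $M$-weights of their monomials. The linear forms $\lambda$ on $\mathbb R^d$ that are strictly increasing on $(E,\prec)$ form an open set. It is nonempty, since it contains $\Psi(\alpha)-\sum_l\delta^l\alpha_l$ for small $\delta>0$.

For such a $\lambda$ and any $c\in\mathbb R$, put $w_J=c+\lambda(v(P_J))$. Then $\operatorname{in}_wF_i=\operatorname{in}_MF_i$, so $\operatorname{in}_MI\subset\operatorname{in}_wI$. The Hilbert functions agree, so the two ideals are equal. By Lemma 2 they contain no monomial.

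All these $w$ therefore lie in the relative interior of one cone $C$ of the tropical Grassmannian. By Lemma 1 the linear map $(c,\lambda)\mapsto w$ is injective. So $\dim C\ge d+1$, and $C$ is maximal. ∎

**Proof of (b).** The toric variety $\operatorname{Proj}B$ is a closed subscheme of $Y_C$, and both have dimension $d$. If $Y_C$ is integral they coincide, so $(\operatorname{in}_MI)_s=K_s$ for large $s$. By Lemma 2, $B_s=G_s$ for large $s$. Thus $G$ is finitely generated and $X_S=\operatorname{Proj}B=Y_C$.

If $\operatorname{in}_CI$ is prime, the same dimension count gives $\operatorname{in}_CI=K$. Then $G=B\cong R/\operatorname{in}_CI$. ∎

## 4. Proof of (c) and (d)

Let $k=2$. Write $P_{ab}=t\det(r_a,r_b)$ for all $a,b$, so that $P_{aa}=0$ and $q_{ba}=-q_{ab}$. At step $m$ put $(i,j)=(i_m,j_m)$ and $(x_m,z_m)=(y_{m,1},y_{m,2})$. For $a<m$, equations (1) and (2) give
$$P_{am}=x_mP_{ai}+z_mP_{aj},\qquad\text{and}\qquad q_{am}=x_mq_{ai}\ \text{ if } a\ne i.\tag{3}$$

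The first fundamental theorem [St2, §3.2] says that the $SL_2$-invariant polynomials in vectors $u_1,\dots,u_n\in\mathbb C^2$ are generated by the brackets $[ab]=\det(u_a,u_b)$. So $p_{ab}\mapsto[ab]$ identifies $A$ with the ring of invariants. The multidegree of an invariant lists its degrees in $u_1,\dots,u_n$. Our embedding sends $f\in A_s$ to $t^sf(r_1,\dots,r_n)$.

The next lemma is the main step. Its two operations, dividing by a bracket and identifying two vectors, are those behind the classical Clebsch–Gordan expansion.

**Lemma 3.** *If $k=2$, then $B=G$.*

*Proof.* We show by induction on $n$ that each $\operatorname{lt}(f)$ is a scalar times a product of $q_{ab}$'s. Different multihomogeneous components share no monomial, so we may assume that $f$ is multihomogeneous.

For $n=3$, the three brackets have independent multidegrees. So $f$ is itself a scalar times a product of brackets.

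Let $n\ge4$ and $(i,j)=L_n$. Write $f=[in]^ef_0$, where the polynomial $f_0$ is not divisible by $[in]$. Then $f_0$ is again a multihomogeneous invariant. Let $c$ be its degree in $u_n$, and put
$$h=f_0(u_1,\dots,u_{n-1},u_i).$$

We claim that $h\neq0$. Otherwise, by homogeneity, $f_0$ vanishes whenever $u_n\in\mathbb Cu_i$. Such points are dense in the zero set of the irreducible polynomial $[in]$. So $[in]$ would divide $f_0$, a contradiction.

Since $r_n=x_nr_i+z_nr_j$, we have
$$f_0(r_1,\dots,r_n)=x_n^c\,h(r_1,\dots,r_{n-1})+(\text{terms of lower degree in }x_n).$$
As $x_n$ is the largest variable, it follows that
$$\operatorname{lt}(f)=q_{in}^e\,x_n^c\operatorname{lt}(h).$$

By induction, $\operatorname{lt}(h)$ is a scalar times a product of $q_{ab}$ with $a,b<n$. The degree of $h$ in $u_i$ is at least $c$, so at least $c$ of these factors have the form $\pm q_{ai}$. Absorb one $x_n$ into each of $c$ such factors, using $x_nq_{ai}=q_{an}$. ∎

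It remains to locate the cone. The idea of weighting coordinates adapted to a tree also appears in [CHW].

**Lemma 4.** *Every $w\in C_S^\circ$ arises, as in Lemma 2, from real weights on the variables.*

*Proof.* By Lemma 1, we can weight $t$ and the two starting variables so that the terms $P_{12},P_{13},P_{23}$ have weights $w_{12},w_{13},w_{23}$. For $m\ge4$ and $(i,j)=L_m$, set
$$\operatorname{wt}(x_m)=w_{jm}-w_{ij},\qquad \operatorname{wt}(z_m)=w_{im}-w_{ij}.$$

We show by induction on $m$ that, for $a<m$, the unique lightest term of $P_{am}$ is $q_{am}$ and has weight $w_{am}$. This is immediate for $P_{im}=z_mP_{ij}$ and for $P_{jm}=x_mP_{ji}$.

Let $a\ne i,j$. When leaf $m$ is attached, it shares its neighbour with leaf $i$. So the path from $i$ to $m$ is disjoint from the path from $a$ to $j$, and later steps preserve this. In $T_S$ the two paths are joined by internal edges of some total length $\ell>0$. Hence
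$$w_{am}+w_{ij}=w_{ai}+w_{jm}=w_{aj}+w_{im}-2\ell.\tag{4}$$

Now use (3). By induction, the unique lightest term of $x_mP_{ai}$ is $x_mq_{ai}=q_{am}$, of weight $w_{jm}-w_{ij}+w_{ai}=w_{am}$. Every term of $z_mP_{aj}$ has weight at least $w_{im}-w_{ij}+w_{aj}=w_{am}+2\ell$. ∎

**Proof of (c).** Lemmas 2, 3 and 4 give $\operatorname{in}_MI=K=\operatorname{in}_wI$ for every $w\in C_S^\circ$. So $C=C_S$, its initial ideal is the prime ideal $K$, and $G=B\cong R/K$. ∎

**Proof of (d).** Let $C'=C_T$. If $n\ge4$, then $T$ has two leaves with a common neighbour, at the end of any longest path. Relabel one of them $n$, delete it, and suppress the resulting vertex of degree two. Repeat with the labels $n-1,\dots,4$, and label the last three leaves $1,2,3$.

Let $i_m<m$ be the new label of the leaf that was paired with $m$, and choose any $j_m\in[m-1]\setminus\{i_m\}$. Starting from $(\varepsilon_1-\varepsilon_3,\varepsilon_2-\varepsilon_3)$, these lists define an iterated sequence $S'$. Its tree is $T$ relabelled by a permutation $\sigma$.

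The automorphism $p_{ab}\mapsto p_{\sigma(a)\sigma(b)}$ of $R$, where $p_{ba}=-p_{ab}$, preserves $I$ and carries $\operatorname{in}_{C_T}I$ to $\operatorname{in}_{C_{S'}}I$. Now apply (c). ∎

This completes the proof of the Theorem.

*Remark.* The list of maximal cones quoted from [SS] itself follows from the above and two classical facts about trees. First, by the four-point theorem, the $C_T$ cover the tropical Grassmannian. Second, a trivalent tree is determined by its four-leaf subtrees. Lemmas 2–4 and relabelling show that $\operatorname{in}_wI$ is constant and monomial-free on each $C_T^\circ$. This ideal determines the initial form of each three-term Plücker relation, since that relation spans $I$ in its multidegree. By (4) it therefore determines $T$.

## 5. The hypothesis in (b) cannot be dropped

Take $k=3$ and $n=7$. Let $S$ start from $(\varepsilon_1-\varepsilon_4,\varepsilon_2-\varepsilon_4,\varepsilon_3-\varepsilon_4)$, with
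$$L_5=(1,4,2),\qquad L_6=(2,4,3),\qquad L_7=(3,4,1).$$

**Proposition.** *For this $S$, the scheme $Y_C$ is not integral. Moreover, either $G$ is not finitely generated, or $X_S$ is not isomorphic to $\operatorname{Proj}(R/\operatorname{in}_wI)$ for any real $w$. In either case, $S$ does not induce a toric degeneration equivalent to that of a cone.*

*Proof.* Here $r_1,r_2,r_3$ are the standard basis vectors. Write $r_4=(z_1,z_2,z_3)$, and call the variables of step $m$ $a_m,b_m,c_m$. Then
$$\begin{aligned}
r_5&=(a_5+b_5z_1,\ b_5z_2+c_5,\ b_5z_3),\\
r_6&=(b_6z_1,\ a_6+b_6z_2,\ b_6z_3+c_6),\\
r_7&=(b_7z_1+c_7,\ b_7z_2,\ a_7+b_7z_3).
\end{aligned}$$

Consider $Q=P_{156}P_{237}-P_{125}P_{367}$. This is the classical invariant that vanishes when the lines $15$, $26$, $37$ are concurrent. (The same invariant underlies the non-integral Newton–Okounkov bodies of Gr(3,6) in [RW].) Expanding gives
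$$Q=t^2\big[(b_5z_2+c_5)(b_6z_3+c_6)(b_7z_1+c_7)-b_5b_6b_7z_1z_2z_3\big],$$
so $\operatorname{lt}(Q)=t^2b_7b_6c_5z_1z_3$.

*Step 1: $v(Q)/2$ is not in the convex hull of the $v(P_J)$.* Rule (2) computes $q_J$ by removing those of $7,6,5$ that lie in $J$, in that order. It produces $c_5$ only on reaching the set $\{1,4,5\}$. After a removal of $7$ the set contains $3$, and after a removal of $6$ it contains $2$. Neither $2$ nor $3$ is ever removed. So $c_5$ divides $q_J$ only for $J=\{1,4,5\}$.

A convex combination of the $v(P_J)$ equal to $v(Q)/2$ must therefore involve $v(P_{145})$. Multidegree is a linear function of the exponent vector, so the fourth coordinate of the multidegree of $Q$ would be positive. But the index $4$ does not occur in $Q$. This proves Step 1.

In particular no positive power of $\operatorname{lt}(Q)$ lies in $B$. By the proof of (b), $Y_C$ is not integral.

*Step 2: counting vertices.* Suppose $G$ is finitely generated. Then
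$$\Delta=\operatorname{conv}\{v(f)/s: s\geq1,\ 0\ne f\in A_s\}$$
is a polytope. Each factor $1+y_lf_{\beta_l}$ acts on $\bigwedge^3\mathbb C^7$ by an operator of degree one in $y_l$. So each $P_J$ has degree at most one in each $y_l$, and $\Delta\subset[0,1]^{12}$.

The 35 points $v(P_J)$ are distinct, because their multidegrees are. They are vertices of the cube, hence of $\Delta$. By Step 1, $\Delta$ has at least 36 vertices.

*Step 3: Euler characteristics.* If a torus acts on a complex projective scheme with finitely many fixed points, their number is the topological Euler characteristic $\chi$ [BB]. The fixed points of the toric variety $X_S$ correspond to the vertices of $\Delta$, so $\chi(X_S)\ge36$.

Every $\operatorname{in}_wI$ is multihomogeneous. So $\operatorname{Proj}(R/\operatorname{in}_wI)\subset\mathbb P^{34}$ is stable under the diagonal torus of $GL_7$. That torus fixes only the 35 coordinate points, so this scheme has $\chi\le35$. ∎
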